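\documentclass[a4paper]{amsart}

\usepackage[all]{xy}
\usepackage{enumerate}

\newcommand{\defeq}{=_{\mathrm{def}}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\catK}{\mathcal{K}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Mnd}{\mathrm{Mnd}}
\newcommand{\id}{\mathrm{id}}
\SelectTips{cm}{}
\newcommand{\xycenter}[1]{\vcenter{\hbox{\xymatrix@C=8ex{#1}}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title{Free Monads in Double Categories by Recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Fiore, Gambino and Kock that free monads in the horizontal 2-category of a
framed bicategory are also free in the double-categorical sense. We observe that free algebras for an endomorphism
are free with respect to arbitrary squares. The two equations at the heart of the theorem then compare homomorphisms
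out of a free algebra, and so can be checked on generators.
\end{abstract}


\maketitle

\section*{Introduction}

In~\cite{FGK1}, Fiore, Gambino and Kock carried Street's formal theory of monads~\cite{Street} over to double
categories. They associated to a double category~$\bbC$ double categories $\End(\bbC)$ of endomorphisms and
$\Mnd(\bbC)$ of monads, and asked when the forgetful double functor $U : \Mnd(\bbC) \to \End(\bbC)$ has a vertical left
adjoint. Their main result~\cite[Theorem~3.7]{FGK1} says that this happens if $\bbC$ is a framed bicategory whose
horizontal 2-category admits the construction of free monads, provided that $\bbC$ has suitable equalizers and local
coproducts. The free category on a graph and the free monad on a polynomial endofunctor are the motivating instances.

We know of two earlier proofs. The original one turns vertical maps into horizontal ones by means of conjoints, and
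then establishes the universal property for squares by a long pasting calculation, which shows that a certain equalizer
is a subalgebra of an initial algebra. The second, due to the same authors~\cite[\S9]{FGK2}, removes the assumptions on
equalizers and coproducts and applies to any double category with a cofolding. It lifts the cofolding to
$\End(\bbC)$ and $\Mnd(\bbC)$, extends the 2-adjunction between their horizontal 2-categories to a horizontal double
adjunction, and converts this into a vertical one. The more recent treatments of free monads in~\cite{ATV,GGV} concern the
ordinary category of monads and vertical maps, and so do not address the universal property for squares.

Both proofs translate monad maps, together with their axioms, between the vertical and the horizontal direction. Our
proof makes no such translation. The only structure that we move along a vertical arrow is an algebra for an
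endomorphism, and this has no axioms to be checked. Restricting it along one cartesian square gives a recursion
principle (Lemma~\ref{thm:recursion}), and the theorem comes down to two commutative diagrams, \eqref{equ:mult}
and~\eqref{equ:square}, each of which is verified on generators. We need no companions, conjoints, cofoldings,
equalizers or coproducts, and we take only definitions from~\cite{FGK1,FGK2}. The statement that we obtain is the
strengthened one of~\cite{FGK2}; our contribution is the proof.

The method has familiar antecedents. Deducing the freeness of a monad or monoid from that of its algebras is classical:
see~\cite[\S\S22--23]{Kelly}, \cite[\S6.1]{Staton} and~\cite{FioreSaville}. Restricting algebra structures along
cartesian maps is a standard device of fibred category theory; compare~\cite{HermidaJacobs} and~\cite[\S11]{Shulman}. The
recursion equations that define our map~$q^\sharp$, and the idea of treating squares by induction, are already present
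in~\cite[\S4]{FGK1}. There, induction is available only for squares with identity sides, which is why an
equalizer is needed.

\subsection*{Plan of the paper.} Section~\ref{sec:2cat} recalls free monads and free algebras in a 2-category.
Section~\ref{sec:double} recalls $\End(\bbC)$ and $\Mnd(\bbC)$ and introduces homomorphisms of algebras along vertical
maps. Section~\ref{sec:framed} proves the recursion principle and states the main theorem, which is proved in
Section~\ref{sec:proof}.

\section{Free monads in a 2-category}
\label{sec:2cat}

\subsection*{Preliminaries.} Let $\catK$ be a 2-category. We write horizontal composition by juxtaposition and vertical
composition by a dot, both in the order used for functions, with juxtaposition binding more tightly. The multiplication
and unit of any monad are called $\mu$ and $\eta$.

An \emph{endomorphism} $(X,P)$ is a 1-cell $P : X \to X$. An \emph{endomorphism map} $(F,\phi) : (X,P) \to (Y,Q)$ is a
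1-cell $F : X \to Y$ with a 2-cell $\phi : QF \to FP$. When $P$ and $Q$ are monads, it is a \emph{monad map} if
\begin{equation}
\label{equ:hormap}
\phi \cdot \eta F = F\eta \, , \qquad \phi \cdot \mu F = F\mu \cdot \phi P \cdot Q\phi \, .
\end{equation}
For either kind of map, a 2-cell $(F,\phi) \to (F',\phi')$ is a 2-cell $\alpha : F \to F'$ with
$\alpha P \cdot \phi = \phi' \cdot Q\alpha$. This gives 2-categories $\End_\catK$ and $\Mnd_\catK$.

An \emph{algebra} for an endomorphism $(Y,Q)$, or $Q$-algebra, is a 1-cell $A : X \to Y$ with an arbitrary 2-cell
$a : QA \to A$. A morphism $(A,a) \to (A',a')$ is a 2-cell $h : A \to A'$ with $h \cdot a = a' \cdot Qh$.

\subsection*{Free monads and free algebras.} The following is~\cite[Definition~1.2]{FGK1}, expressed by the first of the
two equivalent conditions given there.

\begin{defn} \label{thm:free2cat}
We say that $\catK$ \emph{admits the construction of free monads} if each endomorphism $(Y,Q)$ has an associated monad
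$(Y,Q^*)$ and 2-cell $\iota = \iota_Q : Q \to Q^*$ such that, for every monad $(X,P)$, the functor
\[
\Mnd_\catK\big((X,P),(Y,Q^*)\big) \to \End_\catK\big((X,P),(Y,Q)\big)
\]
given by $(F,\phi) \mapsto (F, \phi \cdot \iota F)$ and $\alpha \mapsto \alpha$ is an isomorphism.
\end{defn}

In this situation we let $\nu \defeq \mu \cdot \iota Q^* : QQ^* \to Q^*$. The second of the two conditions is an
immediate consequence of the first.

\begin{lem} \label{thm:freealg}
For every $Q$-algebra $(B,b)$ and 2-cell $f : F \to B$, there is a unique algebra morphism
$h : (Q^*F, \nu F) \to (B,b)$ with $h \cdot \eta F = f$.
\end{lem}

\begin{proof}
For $P = 1_X$, Definition~\ref{thm:free2cat} says that restriction along $\iota$ identifies Eilenberg--Moore
$Q^*$-algebras and their morphisms with $Q$-algebras and their morphisms. The free Eilenberg--Moore algebra on $F$ is
$(Q^*F, \mu F)$, with unit $\eta F$, and it restricts to $(Q^*F, \nu F)$.
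\end{proof}

\section{Monads and algebras in a double category}
\label{sec:double}

\subsection*{Notation and preliminaries.} Let $\bbC$ be a double category. Its objects and vertical arrows form a
category $\bbC_0$, and its horizontal arrows and squares form a category~$\bbC_1$. We refer to a square
\[
\xycenter{
X \ar[r]^F \ar[d]_u \ar@{}[dr]|{\alpha} & Y \ar[d]^v \\
X' \ar[r]_{F'} & Y' }
\]
as $\alpha : F \to F'$, with \emph{sides} $(u,v)$. Squares with identity sides are called \emph{2-cells}; they are the
2-cells of the horizontal 2-category $\mathcal{H}_\bbC$. We extend the notation of Section~\ref{sec:2cat} to all
squares, so that the dot is composition in $\bbC_1$ and the interchange law reads
$(\beta' \cdot \beta)(\alpha' \cdot \alpha) = \beta'\alpha' \cdot \beta\alpha$. Identities in $\bbC_1$ are written
$\id_F$, or simply $F$ inside a composite, and horizontal identities are written $1_X$ and $1_u$. As in~\cite{FGK1}, the
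associativity and unit constraints of horizontal composition are suppressed.

\subsection*{Endomorphisms and monads.} The following definitions come from~\cite[\S2]{FGK1}.

\begin{defn}
The objects and horizontal arrows of the double categories $\End(\bbC)$ and $\Mnd(\bbC)$ are the endomorphisms and
endomorphism maps, respectively the monads and monad maps, of $\mathcal{H}_\bbC$. The remaining data are as follows.
\begin{enumerate}[(i)]
\item A \emph{vertical endomorphism map} $p : (X,P) \to (X',P')$ \emph{over} $u : X \to X'$ is a square $p : P \to P'$
with sides $(u,u)$. When $P$ and $P'$ are monads, it is a \emph{vertical monad map} if
\[
p \cdot \eta = \eta \cdot 1_u \, , \qquad p \cdot \mu = \mu \cdot pp \, .
\]
\item For $p$ over $u$ and $q$ over $v$, an \emph{endomorphism square}
\begin{equation}
\label{equ:boundary}
\xycenter{
(X,P) \ar[r]^{(F,\phi)} \ar[d]_p \ar@{}[dr]|{\alpha} & (Y,Q) \ar[d]^q \\
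(X',P') \ar[r]_{(F',\phi')} & (Y',Q') }
\end{equation}
is a square $\alpha : F \to F'$ of $\bbC$, with sides $(u,v)$, such that
\begin{equation}
\label{equ:endsq}
\alpha p \cdot \phi = \phi' \cdot q\alpha \, .
\end{equation}
A \emph{monad square} is an endomorphism square bounded by monad maps.
\end{enumerate}
Vertical maps and squares are composed as in $\bbC$.
\end{defn}

\begin{defn}
We say that $\bbC$ \emph{admits the construction of free monads} if the forgetful double functor
$U : \Mnd(\bbC) \to \End(\bbC)$ has a vertical left adjoint. This means a double functor $L$ and adjunctions
$L_0 \dashv U_0$ and $L_1 \dashv U_1$ whose units and counits respect sources, targets, horizontal composition and
horizontal identities.
\end{defn}

\subsection*{Homomorphisms.} Squares allow us to compare algebras for different endomorphisms.

\begin{defn}
Let $q : (Y,Q) \to (Y',Q')$ be a vertical endomorphism map over~$v$. A \emph{$q$-homomorphism} from a $Q$-algebra $(A,a)$
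to a $Q'$-algebra $(A',a')$ is a square $h : A \to A'$, with right side $v$, such that
\[
h \cdot a = a' \cdot qh \, .
\]
\end{defn}

Algebra morphisms are $\id_Q$-homomorphisms. By interchange, the vertical composite of a $q$-homomorphism with a
$q'$-homomorphism is a $(q' \cdot q)$-homomorphism. Homomorphisms can also be composed horizontally with squares, on
either side.

\begin{lem} \label{thm:whisker} \hfill
\begin{enumerate}[(i)]
\item For a $Q$-algebra $(A,a)$, regard a composite $AG$ as a $Q$-algebra via $aG$. If $h : A \to A'$ is a
$q$-homomorphism, then so is $h\gamma : AG \to A'G'$, for any square $\gamma : G \to G'$ composable with it.
\item For a $P$-algebra $(A,a)$ and a horizontal endomorphism map $(F,\phi) : (X,P) \to (Y,Q)$, regard $FA$ as a
$Q$-algebra via $Fa \cdot \phi A$. If $h : A \to A'$ is a $p$-homomorphism and $\alpha$ is an endomorphism square as
in~\eqref{equ:boundary}, then $\alpha h : FA \to F'A'$ is a $q$-homomorphism.
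\end{enumerate}
\end{lem}

\begin{proof}
For (i), we have $h\gamma \cdot aG = (a' \cdot qh)\gamma = a'G' \cdot qh\gamma$. For (ii), using~\eqref{equ:endsq},
\[
\alpha h \cdot Fa \cdot \phi A = F'a' \cdot \alpha p h \cdot \phi A = F'a' \cdot \phi' A' \cdot q \alpha h \, .
\qedhere
\]
\end{proof}

\section{Recursion in a framed bicategory}
\label{sec:framed}

\subsection*{Framed bicategories.} A double category $\bbC$ is a \emph{framed bicategory} if the source and target
functor $\bbC_1 \to \bbC_0 \times \bbC_0$ is a fibration~\cite[Definition~4.2]{Shulman}. Thus, given $A : X' \to Y'$ and
vertical arrows $u : X \to X'$ and $v : Y \to Y'$, there is a \emph{cartesian} square $c : B \to A$ with sides $(u,v)$.
Every square into $A$ with these sides is then of the form $c \cdot g$ for a unique 2-cell $g$.

\subsection*{The recursion principle.} The next lemma says that $Q^*F$ remains free when 2-cells are replaced by
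arbitrary squares. It is the only place where we use the fibration.

\begin{lem} \label{thm:recursion}
Let $\bbC$ be a framed bicategory such that $\mathcal{H}_\bbC$ admits the construction of free monads. Let
$q : (Y,Q) \to (Y',Q')$ be a vertical endomorphism map over $v$, let $(A,a)$ be a $Q'$-algebra, and let $f : F \to A$ be
a square with sides $(u,v)$. Then there is a unique $q$-homomorphism $h : (Q^*F,\nu F) \to (A,a)$ with
$h \cdot \eta F = f$.
\end{lem}

\begin{proof}
Let $c : B \to A$ be cartesian with sides $(u,v)$. Factor $f = c \cdot f_0$ and $a \cdot qc = c \cdot b$, so that
$(B,b)$ is a $Q$-algebra. Any candidate $h$ has sides $(u,v)$, so it is $c \cdot h_0$ for a unique 2-cell $h_0$, and then
$a \cdot qh = c \cdot b \cdot Qh_0$. Cancelling $c$, the two conditions on $h$ become
\[
h_0 \cdot \nu F = b \cdot Qh_0 \, , \qquad h_0 \cdot \eta F = f_0 \, .
\]
These have a unique solution by Lemma~\ref{thm:freealg}.
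\end{proof}

We can now state the main theorem. It contains~\cite[Theorem~3.7]{FGK1}, which has the same conclusion under the
additional hypotheses that $\mathcal{H}_\bbC$ has local coproducts and that $\bbC_1$ has equalizers preserved by source
and target.

\begin{thm}[Fiore, Gambino and Kock] \label{thm:main}
Let $\bbC$ be a framed bicategory. If $\mathcal{H}_\bbC$ admits the construction of free monads, then so does $\bbC$.
Moreover, the components of the unit lie over identity vertical arrows.
\end{thm}

\section{Proof of the Main Theorem}
\label{sec:proof}

Throughout, $Q^*$ and $P^*$ are algebras for $Q$ and $P$ via $\nu$, while monads called $Q'$ and $P'$ are algebras for
themselves via $\mu$. Composites are algebras as in Lemma~\ref{thm:whisker}.

\subsection*{Vertical maps.} Let $q : (Y,Q) \to (Y',Q')$ be a vertical endomorphism map over~$v$, where $Q'$ is a monad.
We show that $q$ extends uniquely along $\iota_Q$ to a vertical monad map. By Lemma~\ref{thm:recursion} with $F = 1_Y$,
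there is a unique square $q^\sharp : Q^* \to Q'$ with
\begin{equation}
\label{equ:sharp}
q^\sharp \cdot \eta = \eta \cdot 1_v \, , \qquad q^\sharp \cdot \nu = \mu \cdot q q^\sharp \, .
\end{equation}
Any vertical monad map $s$ with $s \cdot \iota = q$ satisfies these equations, since
$s \cdot \nu = \mu \cdot ss \cdot \iota Q^* = \mu \cdot qs$. This proves uniqueness. Conversely,
$\iota = \nu \cdot Q\eta$ gives $q^\sharp \cdot \iota = \mu \cdot q(\eta \cdot 1_v) = q$. It remains to see that the
following diagram in $\bbC_1$ commutes:
\begin{equation}
\label{equ:mult}
\xycenter{
Q^*Q^* \ar[r]^-{\mu} \ar[d]_{q^\sharp q^\sharp} & Q^* \ar[d]^{q^\sharp} \\
Q'Q' \ar[r]_-{\mu} & Q' . }
\end{equation}
The top and bottom maps are algebra morphisms, by associativity. The other two are $q$-homomorphisms,
by~\eqref{equ:sharp} and Lemma~\ref{thm:whisker}(i). Precomposed with $\eta Q^*$, both paths give $q^\sharp$, by the
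unit laws. So they are equal, by Lemma~\ref{thm:recursion}.

\subsection*{Horizontal maps.} Let $(F,\phi) : (X,P) \to (Y,Q)$ be a horizontal endomorphism map.
Definition~\ref{thm:free2cat}, applied to $(F, F\iota \cdot \phi) : (X,P^*) \to (Y,Q)$, gives a unique monad map
$(F,\phi^*) : (X,P^*) \to (Y,Q^*)$ such that
\begin{equation}
\label{equ:star}
\phi^* \cdot \iota F = F\iota \cdot \phi \, .
\end{equation}
This equation says that $\id_F$ is an endomorphism square $\iota_{(F,\phi)} : (F,\phi) \to (F,\phi^*)$ with sides
$(\iota_P,\iota_Q)$. Such squares are closed under horizontal composition and include the horizontal identities on the
$\iota_P$. By uniqueness, $(F,\phi) \mapsto (F,\phi^*)$ therefore preserves composition and identities.

\subsection*{Squares.} Let $\alpha$ be an endomorphism square as in~\eqref{equ:boundary}, where $(F',\phi')$ is a monad
map. We show that $\alpha$ extends uniquely along $\iota_{(F,\phi)}$ to a monad square. An extension must have sides
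$(p^\sharp, q^\sharp)$ and underlying square $\alpha$, so we only need the following diagram in $\bbC_1$ to commute:
\begin{equation}
\label{equ:square}
\xycenter{
Q^*F \ar[r]^{\phi^*} \ar[d]_{q^\sharp \alpha} & FP^* \ar[d]^{\alpha p^\sharp} \\
Q'F' \ar[r]_{\phi'} & F'P' . }
\end{equation}
The top and bottom maps are again algebra morphisms. For $\phi'$, this is exactly the second axiom
in~\eqref{equ:hormap}. For $\phi^*$, precompose that axiom with $\iota Q^*F$ and use~\eqref{equ:star}:
\[
\phi^* \cdot \nu F = F\mu \cdot (\phi^* \cdot \iota F)P^* \cdot Q\phi^* = F\nu \cdot \phi P^* \cdot Q\phi^* \, .
\]
The other two maps are $q$-homomorphisms, by the two parts of Lemma~\ref{thm:whisker}. On generators, the first
equations in~\eqref{equ:hormap} and~\eqref{equ:sharp} give
\[
\alpha p^\sharp \cdot \phi^* \cdot \eta F = \alpha p^\sharp \cdot F\eta = F'\eta \cdot \alpha
= \phi' \cdot \eta F' \cdot \alpha = \phi' \cdot q^\sharp \alpha \cdot \eta F \, .
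\]
So the two paths are equal, by Lemma~\ref{thm:recursion}.

\subsection*{The adjunction.} We have shown that the $\iota_P$ and the $\iota_{(F,\phi)}$ are universal arrows to $U_0$
and $U_1$. They therefore determine left adjoints $L_0$ and $L_1$. Explicitly, $L_0\, p = (\iota \cdot p)^\sharp$ lies
over the same vertical arrow as $p$, and $L_1$ keeps the underlying square of $\alpha$ while replacing its sides $(p,q)$
by $(L_0\, p, L_0\, q)$. The counit at a monad $(X,P)$ is $\id_P^\sharp$, and at a monad map $(F,\phi)$ it is $\id_F$ with
sides $(\id_P^\sharp, \id_Q^\sharp)$. Thus sources and targets are respected.

We have seen that $L$ preserves composites and identities of horizontal maps. Every remaining condition equates two
squares with the same boundary, and so can be checked on underlying squares in $\bbC$. There it is trivial, because
$L_1$ leaves underlying squares unchanged and those of the unit and counit are identities. This proves
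Theorem~\ref{thm:main}. \hfill \qed

\begin{rmk}
The argument also covers the setting of~\cite{FGK2}, since only the proof of Lemma~\ref{thm:recursion} has to change. A
cofolding provides horizontal arrows $u^* : X' \to X$ for vertical arrows $u : X \to X'$, and bijections
$\alpha \mapsto \hat{\alpha}$ from squares $F \to F'$ with sides $(u,v)$ to 2-cells $Fu^* \to v^*F'$. These fix 2-cells
and respect both compositions. The conditions on $h$ in Lemma~\ref{thm:recursion} then say that $\hat{h}$ is an algebra
morphism from $Q^*Fu^*$ to $(v^*A, \, v^*a \cdot \hat{q}A)$ extending~$\hat{f}$, and Lemma~\ref{thm:freealg} applies as
before.
\end{rmk}

\end{document}
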